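\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{bthm}{Theorem}
\newtheorem*{bprop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\kl}{[\![}
\newcommand{\kr}{]\!]}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{The Ore condition in noncommutative Iwasawa theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Fix an odd prime $p$. The dual Selmer group of an elliptic curve over a
$p$-adic Lie extension is a module over the Iwasawa algebra of the Galois
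group. Venjakob \cite{ven} attached characteristic elements to such modules
for certain non-abelian Galois groups. These elements lie in $K_1$ of a
localisation of the Iwasawa algebra, so the whole theory rests on his theorem
that this localisation exists. We give a short proof of that theorem.

Let $G$ be a pro-$p$ $p$-adic Lie group and $H$ a closed normal subgroup such
that $\Gamma=G/H$ is torsion-free and non-trivial. Let $\O$ be a finite field
or a complete discrete valuation ring, with finite residue field $\kappa$ of
characteristic $p$. Put
\[
\La=\O\kl G\kr,\qquad \Om=\kappa\kl\Gamma\kr,\qquad
I=\ker(\La\twoheadrightarrow\Om),\qquad \T=\La\setminus I .
\]
The result in question is \cite[Thm.\ 4.2]{ven}, where $I$ is called
$\mathfrak{m}(H)$. (The assumption $\Gamma\neq1$ is tacit there; for
$\Gamma=1$ one has $\La_\T=\La$.)

\begin{bthm}[Theorem \ref{ore}]
Suppose that $G=H\rtimes\Gamma$ with $H\cong\Gamma\cong\zp$, or that
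$G=H\times\Gamma$ with $H$ uniform and $\Gamma$ of any dimension. Then $\T$ is
a left and right Ore set of $\La$. The ring $\La_\T$ is Noetherian, local and
regular, and $\gl\La_\T<\gl\La$.
\end{bthm}

In the product case Venjakob determines the $I$-adic graded ring of $\La$ from
Lazard's theory. The theory of Zariskian filtrations then gives the
Artin--Rees property, Small's theorem gives the Ore condition modulo $I^2$,
and a criterion of P.~F.~Smith combines the two. The semidirect product is
treated separately, with skew power series. Ardakov and Brown
\cite[Thms.\ D, G, J]{ab} extended this method to all closed normal subgroups,
for $\O=\fp$ or $\zp$, and found the exact global dimension.

A different and much shorter proof is due to Coates, Fukaya, Kato, Sujatha and
Venjakob \cite[\S2]{cfksv}; see \cite{sv} for its extension to skew power
series rings. It requires $\Gamma\cong\zp$, because it uses that $\La/\La s$
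is finitely generated over $\O\kl H\kr$ for $s\in\T$. This fails as soon as
$\dim\Gamma\geq2$, for instance for $s=g-1$ with $g\in G\setminus H$.

The argument below is about as short as that of \cite{cfksv}, and it applies
to every $\Gamma$. It treats both kinds of group and both kinds of coefficient
ring at once. The Ore condition is the case $M=\La/\La s$ of the following
statement.

\begin{bprop}[Proposition \ref{torsion}]
Assume that $[G,H]\subseteq H^p$. A finitely generated $\La$-module $M$ is
$\T$-torsion if and only if $M/IM$ is a torsion $\Om$-module.
\end{bprop}

One reduces to an element $x\in M$ with $Ix=0$. Multiplication by elements of
$\T$ pushes $x$ arbitrarily deep into a filtration of $M$. But by Hilbert's
basis theorem the leading terms of elements killed by $I$ occur in only
finitely many degrees. So $x$ is eventually pushed to zero.

For this we need only generators of the graded ring, and the binomial theorem
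shows that the obvious ones are central. We do not need its structure, the
flatness of $\La$ over $\O\kl H\kr$, Zariskian filtrations, or the theorems of
Small and Smith. The inequality of global dimensions comes from the fact that
a finite torsion-free module over an infinite domain is zero. Finally, passing
to an open subgroup gives the Ore condition for every pair $(G,H)$ as above
(Theorem \ref{general}). This was conjectured in \cite[Conj.\ 4.1]{ven}, and
the result is due to Ardakov and Brown.

Several ideas are borrowed. Filtering $\La$ in the direction of $H$ goes back
to \cite[Thm.\ 4.6]{ven}, and the condition $[G,H]\subseteq H^p$ is used to
obtain central variables in \cite[\S3.4]{ab}. Giving the uniformiser a larger
weight is a form of Lazard's device for making the graded ring commutative.
The formulation by torsion modules follows \cite[Prop.\ 2.3]{cfksv}. The
reduction to $Ix=0$ is the classical last step of localisation by the
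Artin--Rees property (compare \cite[\S3.6]{ab}), and the bound on degrees is a
direct proof of the one instance of that property which is needed.

\vspace{0.3cm}
\noindent\textsc{Notation and Conventions}
\smallskip
\begin{enumerate}
\item Modules are left modules unless we say otherwise. ``Noetherian'' and
``Ore'' refer to both sides. A \emph{domain} need not be commutative. A ring
is \emph{local} if its non-units form an ideal. A Noetherian local ring is
\emph{regular} if its global dimension $\gl$ is finite.
\item We fix a generator $\pi$ of the maximal ideal of $\O$, with $\pi=0$ if
$\O=\kappa$. In all cases $p\in\pi\O$.
\item $H^p$ is the closed subgroup generated by the $p$-th powers in $H$. A
pro-$p$ group $H$ is \emph{uniform} if it is topologically finitely generated
and torsion-free, and $[H,H]\subseteq H^p$.
\item A module is \emph{$\T$-torsion} if each of its elements is killed by
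some element of $\T$. Thus the left Ore condition says that $\La/\La s$ is
$\T$-torsion for all $s\in\T$.
\item The non-zero elements of a Noetherian domain $R$ form an Ore set
\cite[\S2.1]{mr}. Hence $R/Ra$ is torsion for $a\neq0$, and a sum of torsion
modules is torsion. The rank of finitely generated $R$-modules is additive,
and it vanishes exactly on the torsion modules.
\end{enumerate}

\section{The Iwasawa algebra: standard facts}\label{facts}

Let $G$ be a pro-$p$ $p$-adic Lie group. We use the following classical facts,
none of which concerns localisation.
\begin{enumerate}
\item[(A)] Closed subgroups of $G$, and quotients by closed normal subgroups,
are again $p$-adic Lie groups and are topologically finitely generated. The
group $G$ has an open normal uniform subgroup $U$, and every element of $U^p$
is a $p$-th power in $U$ \cite[Lem.\ 3.4, Cor.\ 8.34, Ch.\ 9]{ddms}.
\item[(B)] The ring $\O\kl G\kr$ is compact and local with residue field
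$\kappa$, and the powers of its maximal ideal tend to zero
\cite[V \S2]{nsw}. It is Noetherian, and $\kappa\kl U\kr$ is a domain for $U$
uniform (\cite{la}, \cite[Ch.\ 7]{ddms}).
\item[(C)] If $G$ is torsion-free, then $\gl\O\kl G\kr<\infty$
(\cite[Thm.\ 4.1]{br}, \cite{se}).
\end{enumerate}
The last sentence of (B) is usually stated over $\zp$ or $\fp$. The general
case follows, since $\O\kl G\kr$ is a finite module over $\zp\kl G\kr$ or
$\fp\kl G\times\zp\kr$, and since the graded ring of $\fp\kl U\kr$ is a
polynomial ring and remains one after extension of scalars.

Finitely generated one-sided ideals of $\La=\O\kl G\kr$ are compact, hence
closed. Let $h_1,\dots,h_d$ be topological generators of a closed normal
subgroup $H$, and put $b_i=h_i-1$. Then
\begin{equation}\label{aug}
\fa:=\ker(\La\to\O\kl G/H\kr)=\sum_i\La b_i=\sum_i b_i\La .
\end{equation}
Indeed, $\fa$ is the closed left ideal generated by $H-1$, and the $h\in H$
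with $h-1\in\sum_i\La b_i$ form a closed subgroup containing the $h_i$. The
same holds on the right.

That $\T$ is multiplicatively closed is the next lemma, applied to
$\kappa\kl\Gamma\kr$. The result is due to Neumann \cite{ne} for $\zp$ and to
Ardakov and Brown \cite[Thm.\ C]{ab} for $\fp$. To be independent of \cite{ab}
we include a proof, by a rank count familiar from the theory of group rings.

\begin{lem}\label{domain}
If $G$ is torsion-free, then $\O\kl G\kr$ is a domain.
\end{lem}

\begin{proof}
The ring is $\pi$-adically separated, and has no $\pi$-torsion if $\pi\neq0$.
So it suffices to treat $R=\kappa\kl G\kr$. Let $U$ be an open uniform
subgroup, of index $e$. Then $R$ is free of rank $e$ over the Noetherian
domain $\kappa\kl U\kr$. Let $0\neq a\in R$. By (B) and (C) the $R$-module
$Ra$ has a finite resolution by finitely generated free modules, so its rank
over $\kappa\kl U\kr$ is a multiple of $e$. This rank is positive, hence equal
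to $e$. Thus the kernel of $R\twoheadrightarrow Ra$ is torsion-free of rank
zero, and it vanishes.
\end{proof}

\section{The Ore set of a group extension}

From now on $G,H,\Gamma,\La,\Om,I$ and $\T$ are as in the introduction. By
Section \ref{facts}, $\Om$ is a Noetherian domain. It is infinite because
$\Gamma$ is. Consider the condition
\begin{equation}\label{star}
[G,H]\subseteq H^p. \tag{$*$}
\end{equation}
It holds for $G=H\times\Gamma$ with $H$ uniform, since then $[G,H]=[H,H]$. It
also holds for $\zp\rtimes\zp$, since a pro-$p$ group acts on $\zp$ through
$1+p\zp$. In both cases $G$ is torsion-free. So the following theorem contains
the one stated in the introduction.

\begin{thm}\label{ore}
Assume that $G$ is torsion-free and satisfies \eqref{star}. Then $\T$ is an
Ore set of $\La$. The ring $\La_\T$ is Noetherian, local and regular, and
$\gl\La_\T<\gl\La$.
\end{thm}

\begin{proof}
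Let $s\in\T$ have image $\bar s\neq0$ in $\Om$, and put $M=\La/\La s$. Then
$M/IM=\Om/\Om\bar s$ is torsion, so $M$ is $\T$-torsion by Proposition
\ref{torsion} below. This is the left Ore condition. The anti-automorphism of
$\La$ given by $g\mapsto g^{-1}$ preserves $\T$, which gives the right Ore
condition. The remaining assertions are Lemma \ref{local}.
\end{proof}

\subsection{Torsion modules}

With $\fa$ and $b_i$ as in \eqref{aug}, give the $b_i$ weight $1$ and $\pi$
weight $2$. That is, put
\[
F_n=\fa^n+\pi\fa^{n-2}+\pi^2\fa^{n-4}+\cdots\qquad(n\geq0),
\]
where $\fa^m=\La$ for $m\leq0$. These closed two-sided ideals form a
decreasing chain, with
\[
F_0=\La,\qquad F_1=I,\qquad F_mF_n\subseteq F_{m+n},\qquad
F_{2n}\subseteq I^n .
\]
In particular they tend to zero. Let $\gr\La=\bigoplus_{n\geq0}F_n/F_{n+1}$.
Write $X_0$ for the class of $\pi$ in degree $2$, and $X_1,\dots,X_d$ for the
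classes of $b_1,\dots,b_d$ in degree $1$.

\begin{lem}\label{central}
Assume \eqref{star}. Then $X_0,\dots,X_d$ are central in $\gr\La$ and generate
it over $\gr_0\La=\Om$. In particular $\gr\La$ is Noetherian.
\end{lem}

\begin{proof}
By \eqref{aug}, the left ideal $\fa^m$ is generated by the products
$b_{i_1}\cdots b_{i_m}$. So the $X_i$ generate $\gr\La$ over $\Om$. Clearly
$X_0$ is central. Since $p\geq3$, we have for $h=1+b\in H$
\[
h^p-1\in b^p+p\,b\La\subseteq\fa^3+\pi\fa\subseteq F_3 .
\]
By \eqref{star}, the images of $H$ and $G$ in $\La/F_3$ therefore commute. By
linearity and continuity, $\lambda b_i-b_i\lambda\in F_3$ for all
$\lambda\in\La$. So $X_1,\dots,X_d$ commute with $\Om$ and with one another,
and hence are central. The last assertion is Hilbert's basis theorem.
\end{proof}

\begin{prop}\label{torsion}
Assume \eqref{star}. A finitely generated $\La$-module $M$ is $\T$-torsion if
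and only if $M/IM$ is a torsion $\Om$-module.
\end{prop}

\begin{proof}
Necessity is clear. Suppose that $M/IM$ is torsion, and let $x\in M$. It is
enough to find $t\in\T$ and $a\in I$ with $tx=ax$, for then $t-a\in\T$ kills
$x$. So we may replace $M$ by $M/Ix$ and assume that $Ix=0$.

The $\gr\La$-module $\gr M=\bigoplus_n F_nM/F_{n+1}M$ is generated by $M/IM$,
so it is Noetherian by Lemma \ref{central}. Hence its graded submodule
\[
K=\{z\in\gr M \mid X_0z=\dots=X_dz=0\}
\]
is finitely generated. As the $X_i$ act on $K$ by zero, $K$ is finitely
generated over $\Om$. So there is a $c$ such that $K$ vanishes in all degrees
$\geq c$.

Next, $\gr M$ is the sum of the images of $M/IM$ under the monomials in the
$X_i$. These act $\Om$-linearly, so $\gr M$ is a torsion $\Om$-module. In other
words, every element of $F_nM$ is moved into $F_{n+1}M$ by some element of
$\T$. Applying this $c$ times, we find $t\in\T$ with $y=tx\in F_cM$.

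Suppose that $y\neq0$. We have $\bigcap_nF_nM=0$, because $M$ is the quotient
of some $\La^k$ by a finitely generated, hence closed, submodule and the $F_n$
tend to zero. So $y$ has a non-zero class in $F_nM/F_{n+1}M$ for some
$n\geq c$. This class lies in $K$, since $Iy\subseteq Ix=0$. That contradicts
the choice of $c$. Hence $tx=0$.
\end{proof}

\begin{rem}
For $\Gamma\cong\zp$, a finitely generated $\Om$-module is torsion if and only
if it is finite. By the topological Nakayama lemma, the finitely generated
$\T$-torsion modules are then exactly those which are finitely generated over
$\O\kl H\kr$. This is the description \cite[Prop.\ 4.4]{ven} through which
characteristic elements are defined.
\end{rem}

\subsection{The localised ring}

Let $R$ be a Noetherian local ring with residue skew field $k$, and let $N$ be
a finitely generated $R$-module. The $n$-th term of a minimal free resolution
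of $N$ has rank $\dim_k\Tor_n^R(k,N)$. Hence
\begin{equation}\label{minimal}
\Tor_n^R(k,N)=0\quad\Longrightarrow\quad\pd_RN<n,
\end{equation}
and likewise for right modules.

\begin{lem}\label{local}
Assume that $G$ is torsion-free and that $\T$ is an Ore set. Then $\La_\T$ is
a Noetherian local ring, and $\gl\La_\T<\gl\La<\infty$.
\end{lem}

\begin{proof}
As $\La$ is a Noetherian domain, $\La_\T$ exists, is Noetherian, and is flat
over $\La$ \cite[\S2.1]{mr}. The map $\La\to\Om$ extends to a surjection from
$\La_\T$ onto the skew field of fractions $Q$ of $\Om$, with kernel $\La_\T I$.
A fraction $t^{-1}a$ outside this kernel has $a\in\T$, so it is a unit. Thus
$\La_\T$ is local, with residue skew field $Q=\La_\T\otimes_\La\Om$.

Let $n=\gl\La$, which is finite by (C), and consider the right $\Om$-module
\[
E=\Tor_n^\La(\kappa,\Om).
\]
It is finite, since $\Om$ has a resolution by finitely generated free
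$\La$-modules. Every non-zero $a\in\Om$ acts injectively on $E$, by the exact
sequence
\[
0\longrightarrow\Om\xrightarrow{\ \cdot a\ }\Om\longrightarrow\Om/\Om a
\longrightarrow0
\]
and the vanishing of $\Tor_{n+1}^\La$. Since $\Om$ is infinite, it follows that
$E=0$.

By \eqref{minimal} we get $\pd_\La\Om<n$, and then $\pd_{\La_\T}Q<n$ by
flatness. So $\Tor_n^{\La_\T}(N,Q)=0$ for every finitely generated right
$\La_\T$-module $N$, and \eqref{minimal} gives $\pd N<n$. The global dimension
of a Noetherian ring is the same on both sides and can be computed on cyclic
modules \cite[\S7.1]{mr}. Therefore $\gl\La_\T<n$.
\end{proof}

This completes the proof of Theorem \ref{ore}.

\subsection{The general case}

Condition \eqref{star} always holds on an open subgroup, and this is enough to
remove it.

\begin{thm}\label{general}
For every pro-$p$ $p$-adic Lie group $G$ and every closed normal subgroup $H$
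with $G/H$ torsion-free and non-trivial, $\T$ is an Ore set. If $G$ is
torsion-free, all conclusions of Theorem \ref{ore} hold.
\end{thm}

\begin{proof}
Let $G'$ be an open normal uniform subgroup of $G$, and put $H'=H\cap G'$. Then
$\Gamma'=G'/H'$ is an open subgroup of $\Gamma$. By (A), an element of
$[G',H']$ has the form $g^p$ with $g\in G'$. It lies in $H'$ and $\Gamma'$ is
torsion-free, so $g\in H'$. Thus $(G',H')$ satisfies \eqref{star}. Define
$\La',\Om',I',\T'$ for this pair. As $\Om'\subseteq\Om$, we have
$\T'\subseteq\T$.

Let $s\in\T$. The module $M=\La/\La s$ is finitely generated over $\La'$, and
$M/I'M=R/Rs$ with $R=\kappa\kl G/H'\kr$. Let $\Delta$ be the finite $p$-group
$H/H'$. Since $\Delta\times\Gamma'$ is open in $G/H'$, the ring $R$ is free
over $\kappa[\Delta]$, and free of finite rank over $\Om'$. All composition
factors of the right module $\kappa[\Delta]$ are trivial. Tensoring a
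composition series with $R$ therefore gives a finite filtration of $R$ by right
ideals, with quotients $\kappa\otimes_{\kappa[\Delta]}R=\Om$. Right
multiplication by $s$ is injective on $\Om$, hence on $R$. So $R/Rs$ has rank
zero over $\Om'$.

By Proposition \ref{torsion}, $M$ is $\T'$-torsion, hence $\T$-torsion. Now
conclude as in the proof of Theorem \ref{ore}.
\end{proof}

\begin{thebibliography}{11}

\bibitem{ab}
K.~Ardakov and K.~A. Brown, \emph{Primeness, semiprimeness and localisation in
Iwasawa algebras}, Trans. Amer. Math. Soc. \textbf{359} (2007), 1499--1515.
Numbering as in arXiv:math/0412401.

\bibitem{br}
A.~Brumer, \emph{Pseudocompact algebras, profinite groups and class
formations}, J. Algebra \textbf{4} (1966), 442--470.

\bibitem{cfksv}
J.~Coates, T.~Fukaya, K.~Kato, R.~Sujatha, and O.~Venjakob, \emph{The $GL_2$
main conjecture for elliptic curves without complex multiplication}, Publ.
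Math. IH\'ES \textbf{101} (2005), 163--208.

\bibitem{ddms}
J.~D. Dixon, M.~P.~F. du~Sautoy, A.~Mann, and D.~Segal, \emph{Analytic pro-$p$
groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{la}
M.~Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES
\textbf{26} (1965), 389--603.

\bibitem{mr}
J.~C. McConnell and J.~C. Robson, \emph{Noncommutative Noetherian rings},
Wiley, 1987.

\bibitem{nsw}
J.~Neukirch, A.~Schmidt, and K.~Wingberg, \emph{Cohomology of number fields},
Springer, 2000.

\bibitem{ne}
A.~Neumann, \emph{Completed group algebras without zero divisors}, Arch. Math.
\textbf{51} (1988), 496--499.

\bibitem{sv}
P.~Schneider and O.~Venjakob, \emph{Localisations and completions of skew power
series rings}, arXiv:0711.2669.

\bibitem{se}
J.-P. Serre, \emph{Sur la dimension cohomologique des groupes profinis},
Topology \textbf{3} (1965), 413--420.

\bibitem{ven}
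O.~Venjakob, \emph{Characteristic elements in noncommutative Iwasawa theory},
J. reine angew. Math. \textbf{583} (2005), 193--236. Numbering as in
arXiv:math/0311446.

\end{thebibliography}
\end{document}
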